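\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathbf V}
\newcommand{\m}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Directed colimits of locally free sheaves]
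{Flat quasi-coherent sheaves as directed colimits of locally free
sheaves, and the role of separatedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Positselski and \v S\v tov\'\i\v cek, the flat
quasi-coherent sheaves on a countably quasi-compact, countably
quasi-separated scheme are directed colimits of locally countably
presentable flat ones. Under the same hypotheses, we make the terms of
the colimit free on any countable family of flatly embedded affine open
subschemes. So locally free sheaves of countable rank suffice on every
countably quasi-compact scheme that is either semi-separated or regular.
They also suffice on every excellent Noetherian scheme of dimension at
most two, with no separation axiom, but not on a certain integral
threefold. Finally, we show that on general quasi-compact
quasi-separated schemes every countably presentable flat module is
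needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flat modules are the directed colimits of finitely generated free ones,
by the theorem of Govorov and Lazard~\cite{Gov,Laz}. On a scheme one
would like to use locally free sheaves in the same way. Results with
sheaves of finite rank were obtained for certain schemes by
Crawley-Boevey~\cite[Theorem~5.4]{CB}. Assuming the resolution property,
Sch\"appi~\cite[Theorem~1.3.1]{Sch} treated direct images from affine
schemes (see also~\cite{BHM}), and Bak~\cite[Theorem~4]{Bak} gave a
homological description of the directed colimits of vector bundles on a
Noetherian scheme.

A second line of work allows countable rank. Estrada, Guil Asensio, and
Odaba\c s\i~\cite[Theorem~B]{EGO} considered quasi-compact
semi-separated schemes with enough locally countably generated vector
bundles. Positselski and \v S\v tov\'\i\v
cek~\cite[Theorems~3.5 and~4.5]{PS} only ask the scheme $X$ to be
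\emph{countably quasi-compact} and \emph{countably quasi-separated}.
This means that $X$, as well as the intersection of any two affine open
subschemes of $X$, is a countable union of affine open subschemes. They
prove that each flat quasi-coherent sheaf on $X$ is then an
$\aleph_1$-directed colimit of locally countably presentable flat ones.
There are versions for comodules and for ind-schemes~\cite{P1,P2}. In
these theorems the terms of the colimit are flat, but need not be
locally projective.

In this paper we ask when the terms can be made locally free. Let us say
that $X$ \emph{has property} (GL) if every flat quasi-coherent sheaf on
$X$ is a directed colimit of locally free sheaves of countable rank. One
cannot ask for an $\aleph_1$-directed colimit here, as the
$\mathbb Z$-module $\mathbb Q$ shows. We are mostly concerned with
schemes that fail to be quasi-compact or semi-separated. Flat
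resolutions are then not available in general: a quasi-compact
quasi-separated scheme with enough flat quasi-coherent sheaves has to be
semi-separated~\cite[Theorem~2.2]{SS}.

Our first result holds for all the schemes considered in~\cite{PS}. Call
an affine open subscheme $j\colon V\to X$ \emph{flatly embedded} if $j$
is quasi-compact and $j_*\cO_V$ is flat. Theorem~\ref{main} says that,
given countably many flatly embedded $V$, one can choose the locally
countably presentable flat sheaves in the colimit to be free on all of
them. Hence (GL) holds for all countably quasi-compact semi-separated
schemes. It also holds for all countably quasi-compact normal
$\mathbb Q$-factorial locally Noetherian schemes, semi-separated or not.
On an arbitrary Noetherian scheme, the terms can be made locally free
away from a fixed closed subset of codimension at least~$2$.

Next we find the exact range of dimensions in which no separation axiom
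is needed. Every excellent Noetherian scheme of dimension at most~$2$
has property (GL), whatever its singularities and its diagonal
(Theorem~\ref{surface}). Over any field there is an integral threefold
without property (GL). There is also a normal fourfold without it, and a
surface on which finite rank is not enough (Theorem~\ref{examples}). We
do not know whether excellence can be dropped in dimension~$2$.

So (GL) is false in the generality of~\cite{PS}, and one may ask for an
intermediate class of building blocks, such as the very flat
sheaves~\cite{PSl}. Theorem~\ref{universal} shows that there is none. On
quasi-compact quasi-separated schemes, the countably presentable flat
modules cannot be replaced by any smaller class closed under extension
of scalars and direct summands.

The proof of Theorem~\ref{main} is a small object argument in which the
target grows together with the source. Linear functions on $V$ are
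recorded as morphisms to the flat sheaf $j_*\cO_V$, and so they survive
all later steps. Several other ingredients are borrowed. The
projectivity criteria belong to the Mittag-Leffler theory of Raynaud and
Gruson~\cite{RG}. Almost projective modules are a variant of a notion of
Drinfeld~\cite{Dr}. Diagrams are built by Reedy's induction over
latching or matching objects~\cite[Section~5.2]{Hov}. The fibered
product construction in Proposition~\ref{algebra} and Lemma~\ref{lift}
is that of~\cite[Lemma~A.1]{EP}. The counterexamples combine
pinching~\cite{Fer} with extension across codimension~$2$, which was
applied to nonseparated schemes in~\cite[Section~4]{SV} and~\cite{SS}.

Section~\ref{prelim} contains the preliminaries, and
Section~\ref{general} the proof of the general theorem. Surfaces are
treated in Sections~\ref{algebras} and~\ref{surfaces}. The
counterexamples in Section~\ref{counter} can be read independently.

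\section{Preliminaries on Modules and Presheaves}\label{prelim}

All rings are commutative. A \emph{flat sheaf} means a flat
quasi-coherent sheaf. The first lemma is well known.

\begin{lem}\label{projective}
Let $P$ be a countably generated module. Suppose that every element of
$P$ is fixed by an endomorphism of $P$ factorizing through a finitely
generated free module. Then $P$ is projective.
\end{lem}

\begin{proof}
Let $p_1,p_2,\dots$ generate $P$, and put $\eta_0=1$. Choose
successively endomorphisms $\theta_k=\psi_k\phi_k$, factorizing through
free modules $Q_k$, such that $\theta_k$ fixes $\eta_{k-1}(p_k)$; put
$\eta_k=(1-\theta_k)\eta_{k-1}$. Then $\eta_k$ kills $p_1,\dots,p_k$. So
the maps $\phi_k\eta_{k-1}$ define a map $P\to\bigoplus_kQ_k$. It is
split by $(\psi_k)$, because
$\sum_k\theta_k\eta_{k-1}=\sum_k(\eta_{k-1}-\eta_k)=1$.
\end{proof}

We call an $R$-module \emph{almost projective} if it is a direct summand
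of $E\oplus R^{(T)}$ for a finitely presentable module $E$ and a
set~$T$. We call a map $f\colon A\to B$ \emph{nearly split} if there is
$r\colon B\to A$ such that the image of $1-rf$ lies in a finitely
generated submodule of~$A$. If a composition $gf$ is nearly split, then
so is~$f$.

\begin{lem}\label{cokernel}
If $f\colon A\to B$ is nearly split and $B$ is almost projective, then
the cokernel of $f$ is almost projective.
\end{lem}

\begin{proof}
Let $A_0\subset A$ be a finitely generated submodule containing the
image of $1-rf$. Then $rf(A_0)\subset A_0$, and $r$ induces a retraction
of $A/A_0\to B/f(A_0)$. So the cokernel of $f$ is a direct summand of
$B/f(A_0)$. The latter is a direct summand of a quotient of
$E\oplus R^{(T)}$ by a finitely generated submodule. Such a quotient is
again the sum of a finitely presentable module and a free one.
\end{proof}

Let $X$ be countably quasi-compact and countably quasi-separated. Any
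countable set of affine open subschemes of $X$ extends to a countable
affine open covering $\Delta$ in which the intersection of any two
members is a union of members. By a \emph{presheaf} we mean a presheaf
of $\cO$-modules on the poset $\Delta$, and its \emph{sections} are
sections over members of~$\Delta$. By~\cite[Lemma~4.1]{PS},
quasi-coherent sheaves are the same as presheaves $\M$ for which all the
maps
\begin{equation}\label{cartesian}
 \cO(U')\ot_{\cO(U)}\M(U)\longrightarrow\M(U'),
 \qquad U'\subset U\text{ in }\Delta,
\end{equation}
are isomorphisms. Colimits of both presheaves and quasi-coherent sheaves
are computed on each $U\in\Delta$ separately.

A \emph{finite modification} of a presheaf $\M$ is a morphism
$\M\to\M'$ obtained by freely adjoining finitely many sections and then
imposing finitely many relations. Finite modifications are closed under
composition. They preserve countable presentability of all the modules
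$\M(U)$. Every morphism of presheaves $\M\to\G$ is a directed colimit of
finite modifications of $\M$, as one sees by presenting $\G$ over $\M$
by generators and relations.

\section{Flat Sheaves as Directed Colimits of Locally Free Sheaves}
\label{general}

Let $X$ be countably quasi-compact and countably quasi-separated. Fix an
at most countable set $\V=\{V_1,V_2,\dots\}$ of flatly embedded affine
open subschemes, and choose $\Delta\supset\V$.

For $j\colon V\to X$ in $\V$ and an $\cO(V)$-module $H$, let $j_*H$ be
the direct image of the associated sheaf. It is quasi-coherent, and
$(j_*H)(V)=H$. As $j$ is quasi-compact and separated, $j_*$ preserves
directed colimits and direct sums. By the Govorov--Lazard theorem it
therefore takes flat modules to flat sheaves.

We say that a quasi-coherent sheaf $\cL$ is \emph{tame} if it is locally
countably presentable and $\cL(V)$ is almost projective for all
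$V\in\V$. For such $\cL$ and $V$, put $R=\cO(V)$ and choose a split
epimorphism $p\colon E\oplus R^{(T)}\to\cL(V)$ with $E$ finitely
presentable. A section of $p$ gives, by adjunction, a morphism
\begin{equation}\label{iota}
 (\iota,\rho)\colon\cL\longrightarrow j_*E\oplus j_*R^{(T)}.
\end{equation}
Moving finitely many basis vectors of $R^{(T)}$ into $E$, we can make
$\rho$ vanish on any given finite set of sections of~$\cL$.

\begin{lem}\label{free-factor}
Let $\M$ be a finite modification of a tame sheaf $\cL$, let $V\in\V$,
and let $H$ be a flat $\cO(V)$-module. Then every morphism
$v\colon\M\to j_*H$ factorizes through $j_*Q$ for a free
$\cO(V)$-module~$Q$.
\end{lem}

\begin{proof}
Choose~\eqref{iota} so that $\rho$ kills the sections of $\cL$ occurring
in the relations that define~$\M$. The restriction of $v$ to $\cL$ is
the composition of~\eqref{iota} with the morphism induced by
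$vp\colon E\oplus R^{(T)}\to H$. Write $H$ as a directed colimit of
finitely generated free modules~$H_\lambda$. For large $\lambda$, the
map $E\to H$ lifts to $H_\lambda$, the images of the adjoined sections
lift to $j_*H_\lambda$, and these lifts satisfy the relations. So we can
take $Q=H_\lambda\oplus R^{(T)}$.
\end{proof}

\begin{prop}\label{factor}
Let $\M$ be a finite modification of a tame sheaf and $\F$ be a flat
sheaf. Then every morphism $\M\to\F$ factorizes through a locally
countably presentable flat sheaf $\cP$ such that $\cP(V)$ is free for
all $V\in\V$.
\end{prop}

\begin{proof}
We construct finite modifications $\M=\M_0\to\M_1\to\cdots$, morphisms
of flat sheaves $\F=\G_0\leftarrow\G_1\leftarrow\cdots$, and morphisms
$u_m\colon\M_m\to\G_m$. Here $u_0$ is the given morphism, and $u_m$ is
the composition $\M_m\to\M_{m+1}\to\G_{m+1}\to\G_m$. Thus the presheaf
$\cP=\varinjlim\M_m$ will map to every~$\G_m$.

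Once $\M_n$ is constructed, write each $\M_n(U)$ as the colimit of a
sequence of finitely presentable modules~$E$. Write each
map~\eqref{cartesian} for $\M_n$ as the colimit of a sequence of maps
$E'\to E''$ of finitely presentable modules. To these data we attach the
following requirements, each to be met for some $m\ge n$.
\begin{itemize}
\item[(a)] The map $E\to\M_m(U)$ factorizes through a finitely generated
free module.
\item[(b)] There is a map $E''\to\cO(U')\ot\M_m(U)$ inducing the
canonical maps $E'\to\cO(U')\ot\M_m(U)$ and $E''\to\M_m(U')$.
\item[(c)] If $U=V\in\V$, there are maps $\G_m(V)\to Q_0\to\M_m(V)$,
with $Q_0$ finitely generated and free, such that the composition
$\M_m(V)\to\G_m(V)\to Q_0\to\M_m(V)$ fixes the image of~$E$.
\end{itemize}
There are countably many requirements for each~$n$. We schedule them so
that each is treated at one of the steps $m\to m+1$ with $m\ge n$.

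For (a) or (b), put $\G_{m+1}=\G_m$. The required maps exist with $\G_m$
in place of $\M_m$, since $\G_m$ is flat and quasi-coherent. Their
domains are finitely presentable, and $\G_m$ is a directed colimit of
finite modifications of~$\M_m$. So the maps and the required equations
lift to one of these modifications, which we take as~$\M_{m+1}$.

For (c), apply Lemma~\ref{free-factor} to the composition
$\M_m\to\G_m\to j_*(\G_m(V))$. We get a free module $Q$ and maps
$\phi\colon\M_m\to j_*Q$ and $\psi\colon Q\to\G_m(V)$ with
$u_m=\psi\phi$ over~$V$. Put $\G_{m+1}=\G_m\oplus j_*Q$, and map $\M_m$
to this flat sheaf by $(u_m,\phi)$. Let $Q_0$ be a finitely generated
free direct summand of $Q$ containing the image of $E$, and let
$\pi\colon\G_{m+1}(V)\to Q\to Q_0$ be the projection. The map
$e\colon E\to\G_{m+1}(V)$ then factorizes as
$$
 E\xrightarrow{\ \pi e\ }Q_0\xrightarrow{\ (\psi,1)\ }\G_m(V)\oplus Q.
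$$
As before, $(\psi,1)$ lifts to a map $Q_0\to\M_{m+1}(V)$, for a suitable
finite modification $\M_{m+1}$ mapping to $\G_{m+1}$, whose composition
with $\pi e$ is the canonical map from~$E$. This gives~(c).

By (b), every element of the kernel or cokernel of~\eqref{cartesian} for
$\M_n$ dies at a later stage. So $\cP$ is quasi-coherent. It is locally
countably presentable, and flat by~(a). By (c), every element of
$\cP(V)$ is fixed by an endomorphism of the form
$\cP(V)\to\G_m(V)\to Q_0\to\cP(V)$. Hence $\cP(V)$ is projective by
Lemma~\ref{projective}. Adding the summand $\cO_X^{(\mathbb N)}$ to
$\cP$ makes all the modules $\cP(V)$ free, by Eilenberg's swindle.
\end{proof}

The sheaves $\cP$ are not finitely presentable, so
Proposition~\ref{factor} does not formally yield a directed diagram. The
next lemma will keep finite colimits of them tame.

\begin{lem}\label{nearly}
Let $\cL$ be a tame sheaf with a given finite set of sections. Then
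there is a morphism from $\cL$ to a flat sheaf $\G$ that kills these
sections and is nearly split over every $V\in\V$.
\end{lem}

\begin{proof}
Let $s_1,s_2,\dots$ be sections generating $\cL$ as a presheaf. For each
$j_k\colon V_k\to X$ choose
$\rho_k\colon\cL\to j_{k*}\cO(V_k)^{(T_k)}$ as in~\eqref{iota}, killing
the given sections and $s_1,\dots,s_k$. Every section of $\cL$ is killed
by almost all~$\rho_k$. So the $\rho_k$ define a morphism to the flat
sheaf $\G=\bigoplus_kj_{k*}\cO(V_k)^{(T_k)}$. Over $V_k$, the component
$\rho_k$ is nearly split, since the image of $1-p\rho_k$ lies in $p(E)$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a countably quasi-compact, countably quasi-separated scheme,
and let\/ $\V$ be an at most countable set of flatly embedded affine
open subschemes. Then every flat quasi-coherent sheaf $\F$ on $X$ is a
directed colimit of locally countably presentable flat quasi-coherent
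sheaves whose restrictions to all $V\in\V$ are free.
\end{thm}

\begin{proof}
Choose an infinite set $\Sigma$ at least as large as all the $\cO(U)$
and $\F(U)$, \,$U\in\Delta$. List the sections of $\F$ as
$(s_\sigma)_{\sigma\in\Sigma}$. We construct a diagram of sheaves
$\cP_\alpha\to\F$ of the desired kind, indexed by the finite subsets
$\alpha\subset\Sigma$, by induction on~$|\alpha|$. Once $\cP_\beta$ is
constructed, list the sections of the kernel of $\cP_\beta\to\F$ as
$(k_{\beta,\sigma})_{\sigma\in\Sigma}$. Put
$\cL_\alpha=\varinjlim_{\beta\subsetneq\alpha}\cP_\beta$, a finite
colimit. We require that
\begin{enumerate}
\item $\cL_\alpha\to\cP_\alpha$ is nearly split over every $V\in\V$;
\item $s_\sigma$ lifts to $\cP_\alpha$ for all $\sigma\in\alpha$;
\item $k_{\beta,\sigma}$ maps to zero in $\cP_\alpha$ for all
$\beta\subsetneq\alpha$ and $\sigma\in\alpha$.
\end{enumerate}

Suppose that this is done for the proper subsets of~$\alpha$. We claim
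that, for any family $D$ of proper subsets of $\alpha$ closed under
passing to subsets, the sheaf $\cP_D=\varinjlim_{\beta\in D}\cP_\beta$
is tame. Indeed, if $\beta$ is maximal in $D$, then $\cP_D$ is the
cokernel of a morphism
$$
 \cL_\beta\longrightarrow\cP_\beta\oplus\cP_{D\setminus\{\beta\}}.
$$
By (1), this morphism is nearly split over every $V\in\V$. The claim
follows from Lemma~\ref{cokernel} by induction on~$|D|$. In particular,
$\cL_\alpha$ is tame.

Let $\M$ be the finite modification of $\cL_\alpha$ obtained by
adjoining a section for each $s_\sigma$ in (2) and killing the images of
the sections in~(3). It maps to $\F$ in the obvious way.
Lemma~\ref{nearly} gives a morphism $\cL_\alpha\to\G$ to a flat sheaf
that kills those images and is nearly split over every $V\in\V$. Extend
it to $\M$ by sending the new sections to zero. Now factorize
$\M\to\F\oplus\G$ through a sheaf $\cP_\alpha$ as in
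Proposition~\ref{factor}. Conditions (2) and (3) are clear, and (1)
holds because $\cL_\alpha\to\G$ factorizes through~$\cP_\alpha$.

The morphism $\varinjlim_\alpha\cP_\alpha\to\F$ is surjective by (2) and
injective by~(3).
\end{proof}

For a Noetherian scheme $X$, let $X^\circ$ be the union of the affine
open subschemes $V$ for which $V\to X$ is an affine morphism. We will
use the following consequence of~\cite[Tag~01Z6]{SP}, referring to it as
\emph{spreading out}. If $S\to Y$ is a morphism of Noetherian schemes
and $S\times_Y\Spec\cO_{Y,y}$ is affine, then all sufficiently small
affine neighborhoods of $y$ have affine preimages.

\begin{cor}\label{main-cor}
\textup{(a)} Every countably quasi-compact semi-separated scheme has
property \textup{(GL)}.

\textup{(b)} Every countably quasi-compact locally Noetherian scheme
whose local rings are normal with torsion class groups has property
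\textup{(GL)}. This includes the regular ones.

\textup{(c)} If $X$ is Noetherian, then $X\setminus X^\circ$ has
codimension at least~$2$. Every flat sheaf on $X$ is a directed colimit
of locally countably presentable flat sheaves that are locally free
on~$X^\circ$.
\end{cor}

\begin{proof}
An affine open subscheme with affine inclusion morphism is flatly
embedded. This proves (a) and the second assertion of~(c).

In (b) the scheme is quasi-separated, and we check that every affine
open $V$ is flatly embedded. The stalk of $j_*\cO_V$ at $x$ is
$\Gamma(W,\cO)$, where $W=V\times_X\Spec\cO_{X,x}$. If $W$ is nonempty,
the components of codimension~$1$ of its complement form the zero set of
one element $f\in\cO_{X,x}$. By normality,
$\Gamma(W,\cO)=\cO_{X,x}[1/f]$, which is flat.

Finally, if $X$ is Noetherian and $\dim\cO_{X,x}\le1$, then all open
subschemes of $\Spec\cO_{X,x}$ are affine. By spreading out, some affine
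neighborhood of $x$ has affine intersections with all members of a
finite affine covering of~$X$. So $x\in X^\circ$.
\end{proof}

\section{Flat Algebras on Nonseparated Surfaces}\label{algebras}

In this section and the next one, $X$ is an excellent Noetherian scheme
of dimension at most~$2$. By Corollary~\ref{main-cor}(c),
$Z=X\setminus X^\circ$ is a finite set of closed points. Our goal here
is Proposition~\ref{algebra}, which provides a substitute for the
sheaves $j_*\cO_V$ at these points.

\begin{lem}\label{normalization}
There exist a finite morphism $\nu\colon Y\to X$, a coherent ideal
$\J\subset\cO_X$, and a flat affine morphism $S\to Y$ with the following
properties.
\begin{itemize}
\item[(a)] The subscheme $D\subset X$ defined by $\J$ has dimension at
most~$1$, and $\J$ maps isomorphically onto an ideal of $\nu_*\cO_Y$.
\item[(b)] The schemes $S_y=\Spec\cO_{Y,y}$, \,$y\in\nu^{-1}(Z)$, form
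an open covering of $S$, and $S$ has only one point over each such~$y$.
\item[(c)] The connected component of $S$ containing $S_y$ consists of
$S_y$ and finitely many further closed points. Its ring of global
functions is $\cO_{Y,y}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\K$ be the product of the direct images of the Artinian rings
$\cO_{X,\eta}$ at the generic points of~$X$. The normalization of
$X_{\mathrm{red}}$ is finite, and the preimage in $\K$ of its structure
sheaf is integral over~$\cO_X$. Choose a coherent subalgebra of this
preimage that maps onto that structure sheaf, and let $Y$ be its
spectrum. Then $Y_{\mathrm{red}}$ is normal, and $\nu$ is an isomorphism
over a dense open set.

Let $y\in\nu^{-1}(Z)$ with $\dim S_y=2$. The powers of the nilradical of
$\K$ induce a finite filtration of $\cO_{Y,y}$ whose quotients are
finitely generated torsion-free modules over a normal domain. Their
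sections over $S_y\setminus\{y\}$ lie in their reflexive hulls. So
$\Gamma(S_y\setminus\{y\},\cO)$ is finite over $\cO_{Y,y}$. Enlarging
$\cO_Y$ at these finitely many points, we can assume that
\begin{equation}\label{hartogs}
 \cO_{Y,y}=\Gamma(S_y\setminus\{y\},\cO).
\end{equation}

Let $\I$ be the ideal of a nowhere dense closed subset of $X$ outside
which $\nu$ is an isomorphism. By the Artin--Rees lemma, some power
$\I^n$ maps injectively to $\nu_*\cO_Y$. Its image contains
$\I^m\nu_*\cO_Y$ for large~$m$. The preimage $\J\subset\I^n$ of this
ideal satisfies~(a).

For any $y\in Y$, an open subscheme of $S_y=\Spec\cO_{Y,y}$ is affine
unless $\dim S_y=2$ and the subscheme is $S_y\setminus\{y\}$. To see
this we may pass to the reduction $A$ of $\cO_{Y,y}$ and assume
$\dim A=2$. As $A$ is normal and excellent, its completion is a domain.
The Hartshorne--Lichtenbaum theorem~\cite[Theorem~8.2.1]{BS} then gives
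$H^2_{\mathfrak a}=0$ for every ideal with $\dim A/\mathfrak a>0$, and
Serre's criterion applies.

Suppose that $y\in\nu^{-1}(Z)$, \,$y'\in Y$, and $W=S_y\times_YS_{y'}$
is not affine. Then $S_y\times_YU$ is not affine for any affine
neighborhood $U$ of~$y'$. It follows that $\nu(y')\in Z$, that
$\dim S_y=2$, and that $W=S_y\setminus\{y\}$. By symmetry,
$W=S_{y'}\setminus\{y'\}$. Call such $y$ and $y'$ equivalent; together
with equality, this is an equivalence relation on $\nu^{-1}(Z)$. For
each class $b$, glue the $S_y$, \,$y\in b$, along their common punctured
spectrum to obtain a scheme~$S_b$. Put $S=\coprod_bS_b$.

The morphism $S\to Y$ is flat. Property (b) holds because the points of
$\nu^{-1}(Z)$ are closed, and (c) follows from~\eqref{hartogs}. The
scheme $S_b\times_YS_{y'}$ equals $S_{y'}$ if $y'\in b$, and equals
$S_y\times_YS_{y'}$ with $y\in b$ otherwise. It is affine in both cases,
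so $S\to Y$ is affine by spreading out.
\end{proof}

\begin{lem}\label{nonflat}
There is a quasi-coherent $\cO_X$-algebra $\A$, with relative spectrum
$T$, such that
\begin{itemize}
\item[(a)] $k(x)\to k(x)\Lot_{\cO_{X,x}}\A_x$ is a quasi-isomorphism for
all $x\in Z$;
\item[(b)] every point of $T$ lying over $X^\circ$ has an affine
neighborhood of the form $T_t=\{t\ne0\}$ with $t\in\Gamma(X,\A)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D'$ be obtained by gluing the schemes $\Spec\cO_{D,x}$,
\,$x\in Z\cap D$, along their common generic points. The morphism
$D'\to D$ is a monomorphism, and it is affine by spreading out. Let $\B$
and $\D$ be the direct images of $\cO_S$ and $\cO_{D'}$ on~$X$. The
morphism $S\times_XD\to D$ factorizes through $D'$, so we can put
$$
 \A=\B\times_{\B/\J\B}\D.
$$
The exact sequence $0\to\J\to\cO_X\to\cO_D\to0$ maps to the exact
sequence $0\to\J\B\to\A\to\D\to0$.

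Let $x\in Z$, and let $K$ be the Koszul complex on generators of~$\m_x$.
The map $\cO_D\to\D$ is an isomorphism at~$x$. The homology of
$K\ot\J_x$ has finite length and is supported on $\nu^{-1}(x)$. As $S$
is flat over $Y$, Lemma~\ref{normalization}(b) shows that
$K\ot\J_x\to K\ot(\J\B)_x$ is a quasi-isomorphism. Hence so is
$K\to K\ot\A_x$. Since $k(x)\ot K$ is a sum of shifts of $k(x)$, this
proves~(a).

Consider a section $t=(g,h)$ of $\A$ such that the functions $g$ on $S$
and $h$ on $D'$ vanish at all closed points. We claim that $T_t$ is
affine. The scheme $S_g$ is affine by Lemma~\ref{normalization}(c), and
$D'_h$ is Artinian. So quasi-coherent modules over $\B[1/g]$ or
$\D[1/h]$ have no higher cohomology on~$X$. Let $\M$ be a quasi-coherent
$\A[1/t]$-module. The domain of the map $\J\B\ot_\A\M\to\M$ is a
$\B[1/g]$-module, while its kernel and cokernel are $\D[1/h]$-modules.
So $\M$ has no higher cohomology, and Serre's criterion proves the
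claim.

Now let $g$ and $h$ vanish at all closed points, but assume only that
they agree on $S\times_XD$ away from the closed points of~$S$. At each
closed point, $g-h$ is then killed by a power of the maximal ideal. So
$g^n-h^n=(g-h)\sum_i g^ih^{n-1-i}=0$ on $S\times_XD$ for large $n$, and
$t=(g^n,h^n)$ is a section as above. It remains to find such a pair
$(g,h)$ not vanishing at a given point $q\in T$ over~$X^\circ$.

If $q$ is outside the closed subscheme $D'\subset T$, then $q$ is a
nonclosed point of some $S_y$, not lying over~$D$. Choose
$g\in\m_y\cap\J\cO_{Y,y}$ with $g(q)\ne0$. Extend it to the component of
$S_y$ by Lemma~\ref{normalization}(c), and by zero to the other
components. Take $h=0$.

Suppose that $q\in D'\setminus Z$. By weak approximation, there is an
invertible function on the Artinian scheme $D'\setminus Z$ that vanishes
at all closed points of the normalizations of the one-dimensional
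components of~$D'_{\mathrm{red}}$. For each $x\in Z\cap D$, it lies in
the Jacobson radical of a finite birational extension of the image of
$\cO_{D,x}$. So its high powers come from the maximal ideal of
$\cO_{D,x}$. We obtain a function $h$ on $D'$ whose zero set is exactly
$Z\cap D$. In each component of $S$ choose one $S_y$, lift the pullback
of $h$ to an element $g\in\m_y$, and extend $g$ to the component. This
gives the required pair.
\end{proof}

\begin{prop}\label{algebra}
There exist a flat quasi-coherent $\cO_X$-algebra $\C$, a section
$f\in\Gamma(X,\C)$, and for each $x\in Z$ finitely many
$\cO_{X,x}$-algebra maps $e\colon\C_x\to\widehat\cO_{X,x}$, such that
\begin{itemize}
\item[(a)] the relative spectrum of $\C[1/f]$ is an affine scheme
$\Spec\Lambda$ lying over $X^\circ$, and submodules of countably
generated $\Lambda$-modules are countably generated;
\item[(b)] for each $x\in Z$, the elements $e(f)$ generate an ideal of
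finite colength in $\widehat\cO_{X,x}$.
\end{itemize}
\end{prop}

\begin{proof}
Cover $X^\circ$ by affine open subschemes $V_1,\dots,V_d$ with affine
inclusions~$j_k$. Starting from $\G_0=\A$, choose exact sequences
$0\to K_k\to Q_k\to\G_{k-1}(V_k)\to0$ with $Q_k$ free. Let $\G_k$ be the
fibered product of $\G_{k-1}$ and $j_{k*}Q_k$ over
$j_{k*}j_k^*\G_{k-1}$. There are exact sequences
$$
 0\longrightarrow j_{k*}K_k\longrightarrow\G_k\longrightarrow\G_{k-1}
 \longrightarrow0.
$$
The sheaf $\G_k$ is free on~$V_k$. By induction it is flat on $V_l$ for
$l<k$, since $K_k$ is flat on $V_k\cap V_l$. So $\G=\G_d$ is flat
on~$X^\circ$.

For a coherent sheaf $\N$ we have
$\N\Lot j_{k*}K_k\simeq j_{k*}(j_k^*\N\Lot K_k)$. This complex has no
hypercohomology in positive degrees, and it vanishes for $\N=k(x)$ with
$x\in Z$. By Lemma~\ref{nonflat}(a), it follows that
$\Tor_i(k(x),\G_x)=0$ for all $i>0$ and all $x\in X$. Over a Noetherian
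ring $R$, such vanishing implies flatness: use the sequences
$0\to R/\mathfrak p\to k(\mathfrak p)\to
k(\mathfrak p)/(R/\mathfrak p)\to0$ and Noetherian induction on the
prime~$\mathfrak p$. So $\G$ is flat. It also follows that the map
\begin{equation}\label{onto}
 \Gamma(X,\N\ot\G)\longrightarrow\mathbb H^0(X,\N\Lot\A)
\end{equation}
is surjective.

By Lemma~\ref{nonflat}(a), $\A_x/\m_x^n\A_x=\cO_{X,x}/\m_x^n$ for
$x\in Z$. This gives a ring map $\A_x\to\widehat\cO_{X,x}$, and hence a
linear map $\epsilon_x\colon\G_x\to\widehat\cO_{X,x}$. Let $\mathfrak p$
be a nonmaximal prime of $\widehat\cO_{X,x}$. Its image $q\in T$ lies
over some $V_k$ and in some affine~$T_t$. Let $\I_k$ be the ideal of
$X\setminus V_k$. Then
$$
 \mathbb H^0(X,\I_k\Lot\A)[1/t]=\Gamma(T_t,\I_k\ot\A).
$$
So the image in $\Gamma(X,\A)$ of some element of
$\mathbb H^0(X,\I_k\Lot\A)$ does not vanish at~$q$. By~\eqref{onto},
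some global section of $\I_k\ot\G=\I_k\G$ has its image under
$\epsilon_x$ outside~$\mathfrak p$.

Thus there are finitely many sections $f_1,\dots,f_r$, each belonging to
some $\Gamma(X,\I_k\ot\G)$, whose images generate an ideal of finite
colength in $\widehat\cO_{X,x}$ for each $x\in Z$. By
Theorem~\ref{main}, we may replace $\G$ by a locally countably
presentable flat sheaf mapping to it, to which these sections lift.

Let $\C$ be the product of $r$ copies of the flat algebra $\Sym(\G)$,
and put $f=(f_1,\dots,f_r)$. Let the maps $e$ be the projections
followed by the ring map induced by~$\epsilon_x$. Then (b) holds. The
nonvanishing locus of $f_i$ in the relative spectrum of $\Sym(\G)$ is a
principal open subscheme of the preimage of some~$V_k$. So it is the
spectrum of a countably generated algebra over a Noetherian ring. Hence
$\Lambda$ is the union of a sequence of Noetherian subrings $\Lambda_n$.
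A countably generated $\Lambda$-module is the union of a sequence of
finitely generated $\Lambda_n$-modules, and so is each of its
submodules. This proves~(a).
\end{proof}

\section{Flat Sheaves on Surfaces as Directed Colimits}\label{surfaces}

We keep the notation of Section~\ref{algebras} and fix a finite affine
open covering of $X$, whose members are denoted by $j\colon U\to X$. The
locally free sheaves will be obtained by dualizing towers of coherent
sheaves. Call a morphism of coherent sheaves $\N'\to\N$ \emph{special}
if it is surjective over $X^\circ$ and each map $\N'(U)\to\N(U)$
factorizes through a finitely generated free module.

\begin{lem}\label{lift}
Let $\N$ be a coherent sheaf, and let finitely many sections
$u_i\in\Gamma(X,\N\ot\G_i)$ be given, with $\G_i$ flat. Then there is a
special morphism $\N'\to\N$ such that each $u_i$ lifts to
$\Gamma(X,\N'\ot\G_i)$.
\end{lem}

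\begin{proof}
Fix $U$, choose a surjection $Q\to\N(U)$ with $Q$ finitely generated and
free, and put $\N''=\N\times_{j_*j^*\N}j_*Q$. Then $\N''(U)=Q$. The
morphism $\N''\to\N$ is surjective over $X^\circ$, because $j$ is affine
over~$X^\circ$. For a flat sheaf $\G$, the projection formula gives
$$
 \Gamma(X,\N''\ot\G)=
 \Gamma(X,\N\ot\G)\times_{\N(U)\ot\G(U)}(Q\ot\G(U)).
$$
So the $u_i$ lift to~$\N''$. A large enough coherent subsheaf of $\N''$
has the same three properties. Repeat this for each member of the
covering, and compose.
\end{proof}

For a coherent sheaf $\N$ and a tower
$\N_\bullet=(\cdots\to\N_{n+1}\to\N_n)$ of coherent sheaves, put
$$
 \Phi(\N)=\Gamma(X,\N\ot\C),\quad \Psi(\N)=\Phi(\N)[1/f],\quad
 \Psi(\N_\bullet)=\bigl(\varprojlim\nolimits_n\Phi(\N_n)\bigr)[1/f].
$$
All three functors preserve finite limits. The $\Lambda$-module
$\Psi(\N)$ is the pullback of $\N$ to $\Spec\Lambda$. So it is finitely
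generated, and $\Psi$ takes special morphisms to surjections. We write
$\N^\vee$ for the dual sheaf.

\begin{lem}\label{tower}
Let $\N_\bullet$ be a tower of special morphisms such that
$\Psi(\N_\bullet)\to\Psi(\N_n)$ is surjective for all~$n$. Put
$\cP=\varinjlim_n\N_n^\vee$. Then all the modules $\cP(U)$ are countably
generated and projective.
\end{lem}

\begin{proof}
Fix $n$ and $x\in Z$. Each $e$ induces a map from
$\varprojlim_m\Phi(\N_m)$ to the completed stalk $\widehat\N_{n,x}$. By
assumption, its image generates $\widehat\N_{n,x}[1/e(f)]$. By
Proposition~\ref{algebra}(b), these images together span a submodule of
finite colength. This submodule lies in the image of $\widehat\N_{m,x}$
for all $m\ge n$. The cokernels of $\N_m\to\N_n$ are supported on $Z$,
so their lengths are bounded. Thus $\N_\bullet$ is Mittag-Leffler.

The tower $\N_\bullet(U)$ interleaves with a tower $Q_\bullet$ of
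finitely generated free modules. So $Q_\bullet$ is Mittag-Leffler and
$\cP(U)=\varinjlim Q_n^\vee$. Given $n$, for large $m$ the map
$Q_m\to Q_n$ lifts to a map $Q_m\to\varprojlim Q_\bullet$. Dualizing, we
get an endomorphism $\cP(U)\to Q_m^\vee\to\cP(U)$ fixing the image of
$Q_n^\vee$. Apply Lemma~\ref{projective}.
\end{proof}

\begin{thm}\label{surface}
On an excellent Noetherian scheme $X$ of dimension at most~$2$, every
flat quasi-coherent sheaf $\F$ is a directed colimit of locally free
sheaves of countable rank.
\end{thm}

\begin{proof}
A \emph{marked sheaf} is a coherent sheaf $\N$ with a section
$u\in\Gamma(X,\N\ot\F)$; morphisms are to preserve the markings. Since
$\F$ is flat, marked sheaves have finite limits, computed on the
underlying sheaves. A marking induces a morphism $\N^\vee\to\F$. We use
two observations.

First, every $s\in\F(U)=\Gamma(X,j_*\cO_U\ot\F)$ is a marking of some
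coherent subsheaf $\N^s\subset j_*\cO_U$. Then $s$ lies in the image of
$(\N^s)^\vee(U)$. Second, suppose that $\lambda\in\N^\vee(U)$ maps to
zero in $\F(U)$. Then the kernel of the adjoint morphism
$\N\to j_*\cO_U$ is a marked subsheaf on which $\lambda$ vanishes.

\emph{The diagram.} Choose an infinite set $\Sigma$ at least as large as
all the $\cO(U)$ and $\F(U)$. List the elements of the modules $\F(U)$
as $(s_\sigma)_{\sigma\in\Sigma}$. For finite $\alpha\subset\Sigma$, we
construct by induction on $|\alpha|$ towers of marked sheaves
$(\N_{\alpha,n})_{n\ge|\alpha|}$ and countably generated
$\Lambda$-submodules $B_\alpha\subset\Psi(\N_{\alpha,\bullet})$, both
contravariant in~$\alpha$. Put
$$
 \M_{\alpha,n}=\varprojlim_{\beta\subsetneq\alpha}\N_{\beta,n},\qquad
 A_\alpha=\varprojlim_{\beta\subsetneq\alpha}B_\beta
 \ \subset\ \Psi(\M_{\alpha,\bullet}).
$$
For all $n\ge|\alpha|$ we require that
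\begin{enumerate}
\item $\N_{\alpha,n+1}\to
\N_{\alpha,n}\times_{\M_{\alpha,n}}\M_{\alpha,n+1}$ is special;
\item $B_\alpha\to
\Psi(\N_{\alpha,n})\times_{\Psi(\M_{\alpha,n})}A_\alpha$ is surjective.
\end{enumerate}
Once $\N_{\beta,n}$ is constructed, list the elements of the kernels of
the maps $\N_{\beta,n}^\vee(U)\to\F(U)$ as
$(\lambda_{\beta,n,\sigma})_{\sigma\in\Sigma}$.

\emph{The initial term.} By the second observation, there is a marked
subsheaf $\M'\subset\M_{\alpha,|\alpha|}$ on which the pullbacks of all
$\lambda_{\beta,n,\sigma}$ with $\beta\subsetneq\alpha$,
\,$|\beta|\le n\le|\alpha|$, and $\sigma\in\alpha$ vanish. Put
$$
 \N_{\alpha,|\alpha|}=
 \M'\oplus\bigoplus\nolimits_{\sigma\in\alpha}\N^{s_\sigma},
$$
mapping to $\M_{\alpha,|\alpha|}$ through~$\M'$.

\emph{The later terms.} Each is obtained by applying Lemma~\ref{lift} to
the fibered product in (1), with its marking and finitely many elements
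of $\Phi$ of it. These elements are chosen as follows. Once
$\N_{\alpha,n}$ exists, the codomain in (2) is countably generated by
Proposition~\ref{algebra}(a). Schedule its generators, for all $n$, so
that each is taken up at some step $m\ge n$, at most one per step.

Suppose that the generator $(a,b)$ is taken up when $\N_{\alpha,m}$ has
been constructed. By repeated use of (1), $a$ lifts to an element
$a'\in\Psi(\N_{\alpha,m})$ with the same image in $\Psi(\M_{\alpha,m})$
as~$b$. For large $k$ we can write $a'=a_m/f^k$ and $b=(b_l)_l/f^k$,
where $(b_l)_l\in\varprojlim_l\Phi(\M_{\alpha,l})$ and
$a_m\in\Phi(\N_{\alpha,m})$ maps to~$b_m$. At every step $l\ge m$,
include $(a_l,b_{l+1})$ among the elements to be lifted, and let
$a_{l+1}\in\Phi(\N_{\alpha,l+1})$ be its lift. Only finitely many
elements have to be lifted at each step. The element
$(a_l)_l/f^k\in\Psi(\N_{\alpha,\bullet})$ maps to $(a,b)$. Let
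$B_\alpha$ be the span of all the elements so obtained. It maps into
$A_\alpha$, and (2) holds.

\emph{Conclusion.} Conditions (1) and (2) allow us to lift a compatible
family indexed by the subsets of $\alpha$ one subset at a time, in order
of increasing size. Hence $\N_{\alpha,n+1}\to\N_{\alpha,n}$ is
surjective over $X^\circ$, and so it is special by~(1). In the same way,
$B_\alpha\to\Psi(\N_{\alpha,n})$ is surjective. By Lemma~\ref{tower},
the sheaves $\cP_\alpha=\varinjlim_n\N_{\alpha,n}^\vee$ are countably
generated and projective on each~$U$. The choice of the initial terms
makes $\varinjlim_\alpha\cP_\alpha\to\F$ both surjective and injective.
Finally, add to each $\cP_\alpha$ a summand $\cO_X^{(\mathbb N)}$ on
which the transition maps for strict inclusions are zero. This makes the
terms locally free and does not change the colimit.
\end{proof}

\section{Gluing along a Punctured Plane, and Counterexamples}
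\label{counter}

Let $p_1\colon S\to T_1$ and $p_2\colon S\to T_2$ be affine morphisms of
quasi-compact quasi-separated schemes. Let $\pi_i\colon X_i\to T_i$ be
the relative spectrum of the graded algebra
\begin{equation}\label{pinch}
 \cO_{T_i}\oplus(x,y)\,(p_{i*}\cO_S)[x,y].
\end{equation}
The augmentation gives a section $z_i\colon T_i\to X_i$. The natural
morphism $q_i\colon\mathbb A^2_S\to X_i$ restricts to $z_ip_i$ on the
zero section. It identifies the complement $W$ of the zero section with
the open subscheme $\{x\ne0\}\cup\{y\ne0\}$ of~$X_i$. Let $X(p_1,p_2)$
be the quasi-compact quasi-separated scheme obtained by gluing $X_1$ and
$X_2$ along~$W$.

A \emph{flat triple} $(G_1,G_2,g)$ consists of flat sheaves $G_i$ on
$T_i$ and an isomorphism $g\colon p_1^*G_1\to p_2^*G_2$.

\begin{lem}\label{triples}
There is a functor $\rho$ from flat sheaves on $X(p_1,p_2)$ to flat
triples, of the form $\rho(\G)=(z_1^*\G,z_2^*\G,g)$. It preserves
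directed colimits and has a right inverse $\gamma$, up to isomorphism.
Both functors commute with pullback along morphisms of diagrams
$T_1\leftarrow S\to T_2$.
\end{lem}

\begin{proof}
A flat sheaf on $\mathbb A^2_S$ is the direct image of its restriction
to~$W$. Indeed, this is local on $S$, holds for the structure sheaf, and
passes to directed colimits. So restriction to $W$ is fully faithful on
flat sheaves. The identification of $q_1^*\G$ with $q_2^*\G$ over $W$
therefore extends uniquely to $\mathbb A^2_S$. Let $g$ be its
restriction to the zero section. Conversely, define $\gamma(G_1,G_2,g)$
by gluing $\pi_1^*G_1$ to $\pi_2^*G_2$ by the pullback of $g$ to~$W$.
The stated properties follow from the uniqueness of the extension.
\end{proof}

\begin{thm}\label{examples}
Over any field $k$ there are schemes of finite type, each a union of two
affine open subschemes, of the following kinds:
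\begin{itemize}
\item[(a)] a reduced surface with a flat sheaf that is not a directed
colimit of locally free sheaves of finite rank;
\item[(b)] an integral threefold with a flat sheaf that does not belong
to the closure under directed colimits of the locally projective
quasi-coherent sheaves of arbitrary rank;
\item[(c)] a normal integral fourfold with the same property as
in~\textup{(b)}.
\end{itemize}
\end{thm}

\begin{proof}
In (a) and (b) the morphisms $p_i$ will be finite, so the
algebras~\eqref{pinch} are finitely generated.

(a) Take $T_i=\Spec k$ and $S=\Spec(k\times k)$. A flat triple amounts
to a vector space with an automorphism. For a directed colimit of
finite-dimensional triples, this automorphism is locally finite. So the
sheaf obtained by applying $\gamma$ to $k[t,t^{-1}]$, with the
automorphism $t$, is as required.

(b) Take $S=\Spec k[a]$ and $T_i=\Spec k[t]$, with
$$
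 p_1^*(t)=a(a-1),\qquad p_2^*(t)=a^2(a-1).
$$
A \emph{section} of a flat triple is a pair of elements $s_i\in G_i$
with $g(p_1^*s_1)=p_2^*s_2$. Consider the triples in which every section
with $s_1\in tG_1$ is zero. This class is closed under directed
colimits.

It contains the triples with projective $G_1$ and~$G_2$. Indeed, for a
nonzero section of such a triple, both $s_i$ are nonzero, so they have
finite orders of vanishing $v_i$ at $t=0$. The orders of $p_1^*s_1$ at
$a=0$ and $a=1$ are $v_1$ and $v_1$. Those of $p_2^*s_2$ are $2v_2$
and~$v_2$. Hence $v_1=2v_2=v_2$, and $v_1=0$.

On the other hand, let $G_1=G_2=k[t,t^{-1}]$. Both pullbacks are equal
to $k[a,a^{-1},(a-1)^{-1}]$; let $g$ be the identity. The section
$(1,1)$ shows that this triple is not in the class. By
Lemma~\ref{triples}, the sheaf $\gamma(G_1,G_2,g)$ is as required.

(c) Take $S=\Spec k[a,t]$ and $T_i=\Spec k[a]$, with both $p_i$ the
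projection. Replace~\eqref{pinch} by its subalgebra $k[a,x,y,tx,ty]$,
whose spectrum is the product of a line and a normal quadric cone. The
construction and Lemma~\ref{triples} apply without change. A flat triple
determines an automorphism $\tau=g(0)^{-1}g(1)$ of $G_1$, where $g(0)$
and $g(1)$ are the specializations at $t=0$ and $t=1$.

The condition that $\tau-a$ be injective is preserved by directed
colimits. It holds if $G_1$ is projective, since $\tau s=as$ implies
$s=a^n\tau^{-n}s$ for all~$n$. Now take $G_1=G_2=k[a,a^{-1}]^2$. Write
$\operatorname{diag}(a,a^{-1})$ as a product of elementary matrices, and
multiply their off-diagonal entries by $t$ to obtain~$g$. Then
$\tau=\operatorname{diag}(a,a^{-1})$, and the condition fails.
\end{proof}

Applying the construction twice, we can force any prescribed countably
presentable flat module to appear.

\begin{thm}\label{universal}
For every ring $R$ there is a quasi-compact quasi-separated $R$-scheme
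$X$, with a section $z\colon\Spec R\to X$, having the following
property. For every countably presentable flat $R$-module $F$ there is a
flat sheaf $\F$ on $X$ such that, whenever $\F$ is a directed colimit of
flat sheaves $\G_i$, the module $F$ is a direct summand of some
$z^*\G_i$.
\end{thm}

\begin{proof}
For each $F$ in a set of representatives of the isomorphism classes,
write $F$ as the colimit of a sequence of maps
$u_n\colon L_n\to L_{n+1}$, \,$n\ge0$, of finitely generated free
modules. Let $c_n\colon L_n\to F$ be the canonical maps. Put
$N_F=\bigoplus_nL_n^\vee$. Let $\sigma$ act on $N_F$ by $u_n^\vee$ on
$L_{n+1}^\vee$ and by zero on~$L_0^\vee$. Put $N=\bigoplus_FN_F$, and
let $C=R\oplus N$ be the algebra with $N^2=0$. Then $\sigma$ defines an
$R$-algebra endomorphism of~$C$.

Let $T=X(p,p)$, where $p\colon\Spec C\to\Spec R$. For a flat triple,
identify $G_1$ with $G_2$ by the reduction of $g$ modulo $N$, and write
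$g=1+\xi$. Thus flat triples amount to flat $R$-modules $G$ with a
linear map $\xi\colon G\to N\ot G$. The endomorphism $\sigma$ induces a
morphism $h\colon T\to T$. It is affine, as each of the two charts is
its own preimage. On triples, $h^*$ replaces $\xi$ by $(\sigma\ot1)\xi$.

Let $X=X(p_1,p_2)$, where $p_1=(1,1)$ and $p_2=(1,h)$ are morphisms
$T\sqcup T\to T$. A flat triple for this diagram amounts to a flat sheaf
$\mathcal H$ on $T$ with an isomorphism $h^*\mathcal H\to\mathcal H$.
Let $z\colon\Spec R\to T\to X$ be the composition of the two
sections~$z_1$. Applying Lemma~\ref{triples} twice, we attach
functorially to every flat sheaf $\G$ on $X$ the flat module $G=z^*\G$,
a map $\xi\colon G\to N\ot G$, and an automorphism $\tau$ of $G$ such
that
\begin{equation}\label{relation}
 \xi\tau=(\sigma\ot\tau)\xi.
\end{equation}
Moreover, every such $(G,\xi,\tau)$ arises from some~$\G$.

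Fix $F$. An element $l\in L_n$ is a linear function on $N$, so it
defines an endomorphism $\xi_l=(l\ot1)\xi$ of~$G$. Since
$l\circ\sigma=u_n(l)$, equation~\eqref{relation} gives
$\xi_l\tau=\tau\xi_{u_n(l)}$. So the rule
$$
 c_n(l)\cdot v=\tau^n\xi_l\tau^{-n}(v)
$$
defines a bilinear map $F\times G\to G$, natural in~$\G$.

Now take $G=R[t,t^{-1}]\oplus F$. Let $\tau$ be multiplication by $t$ on
the first summand and the identity on the second. Put
$\xi(t^{-n})=c_n\in L_n^\vee\ot F$ for $n\ge0$, and let $\xi$ vanish on
$F$ and on the positive powers of~$t$. Equation~\eqref{relation} holds,
because $c_{n+1}u_n=c_n$ and $\sigma$ kills~$L_0^\vee$. For the element
$1=t^0$ we have $w\cdot1=w$ for all $w\in F$. Let $\F$ be a flat sheaf
on $X$ giving rise to these data.

If $\F=\varinjlim\G_i$, then $1\in G$ lifts to an element $v$ of some
$z^*\G_i$. The map $F\to z^*\G_i$, \,$w\mapsto w\cdot v$, is then split
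by the composition $z^*\G_i\to G\to F$.
\end{proof}

\begin{cor}
Consider a property of flat modules that is preserved by extension of
scalars and by passage to direct summands. Suppose that every flat sheaf
on every quasi-compact quasi-separated scheme is a directed colimit of
flat sheaves whose modules of sections over affine open subschemes have
this property. Then every countably presentable flat module has it.
\end{cor}

\begin{proof}
Apply Theorem~\ref{universal}, noting that $z$ factorizes through an
affine open subscheme of~$X$.
\end{proof}

\end{document}
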